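\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}{Example}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\bf Short-time Gibbsianness for Infinite-dimensional Diffusions:
Measurable Drifts and the Optimal Summability Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
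\maketitle

\begin{quote}
Abstract: We study lattice systems of interacting Brownian diffusions with a Gibbsian initial law. The drift has finite range, may depend on the whole past, and is only required to be measurable with at most linear growth in the increments of the path. The initial interaction $\varphi$ may have infinite range and any strength. We show that the law stays Gibbsian for a short time if each $\varphi_A$ is uniformly continuous and $\sum_{A\ni0}|A|^{1/2}\|\varphi_A\|_\infty<\infty$, under a condition on the a priori measure which is also necessary. The exponent $1/2$ is optimal: below it, the Gibbs property can be lost instantly, even under independent Brownian motions. The proof rests on a comparison estimate in Hellinger distance.
\end{quote}

\section{Introduction}

This paper is about the law $\nu^t$ at a small time $t$ of the solution of
\begin{equation}\label{sde}
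dX_i(t)=b_i(t,X)\,dt+dB_i(t),\quad i\in\Z^d,\qquad X(0)\sim\nu .
\end{equation}
Here the $B_i$ are independent Brownian motions, $b$ is an adapted and possibly non-Markovian drift, and $\nu$ is a Gibbs measure on $\R^{\Z^d}$ with interaction $\varphi$ and a priori measure $m$. A stochastic evolution can destroy the Gibbs property in finite time \cite{EFHR,KR}. We ask under which conditions it survives for some positive time.

For finite-range interactions, short-time conservation was proved in \cite{EFHR,LR} for discrete spins, in \cite{DR05} for gradient diffusions and in \cite{ER} for rotors. Redig, R\oe lly and Ruszel \cite{RRR} treated \eqref{sde} with $\varphi$ Lipschitz and of finite range. Their drift is Lipschitz and satisfies a moment condition, called (A3), on its time-reversed Girsanov factor, which they check example by example. R\oe lly and Ruszel \cite{RR} allowed bounded measurable drifts and all times, but they need a confining self-potential, and both the drift and $\varphi$ have to be small. For site-wise independent dynamics, K\"ulske and Opoku \cite{KO} reached strong interactions of infinite range by Dobrushin's method. In terms of
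\[
\|\varphi\|_\alpha:=\sum_{A\ni0}|A|^\alpha\|\varphi_A\|_\infty ,
\]
both \cite{KO} and \cite{RR} assume $\|\varphi\|_1<\infty$, whereas the definition of a Gibbs measure only needs $\|\varphi\|_0<\infty$.

One might hope that $\|\varphi\|_0<\infty$ is enough. We show that it is not, and that the critical exponent is $\alpha=1/2$. Theorem \ref{main} gives short-time Gibbsianness for every uniformly continuous interaction with $\|\varphi\|_{1/2}<\infty$ and every measurable finite-range drift obeying a growth bound. There is no smallness assumption, no regularity of the drift and no time-reversal condition to check. Theorem \ref{sharp} gives one interaction, with $\|\varphi\|_\alpha<\infty$ for all $\alpha<1/2$, for which $\nu^t$ is non-Gibbsian at every $t>0$ although $b=0$. (Immediate loss is known in a different setting, the continuum Widom--Rowlinson model \cite{JK}.) The same theorem shows that continuity of $\varphi$ cannot be dropped, and that our condition on $m$ is necessary. That condition is not stated in \cite{RRR}, so it has to be added to the main theorem there.

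As in \cite{RRR}, we start by reversing time. This writes the density of $X(t)$ as the partition function of a hidden system of paths. With large sets $A$ we can use neither a cluster expansion nor Dobrushin's criterion, and we argue as follows. Suppose two versions of the hidden system differ by $\delta$ at each site. Squared Hellinger distances add up, so they differ by only $|A|^{1/2}\delta$ on a set $A$. Feeding this back into the single-site estimate gives a contraction. The Girsanov factors are unbounded, and we handle them by revealing clusters of atypical factors, an idea taken from Beck's work on the Lov\'asz local lemma \cite{Beck}. The counterexample uses majority rules on growing scales, in the spirit of Bramson and Kalikow \cite{BK}. A related square-summability threshold is known for $g$-measures \cite{JO,BHS}.

Section \ref{notation} fixes the setting and the assumptions. Section \ref{result} states both theorems and proves the first, and Section \ref{counter} proves the second. Two lemmas of stochastic analysis are proved in the Appendix.

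\section{Notations and Definitions}\label{notation}

We write $|i|$ for the maximum norm on $\Z^d$, $\Lambda_n=\{i:|i|\le n\}$, and $p_t$ for the centred Gaussian density of variance $t$. A function on $\R^{\Z^d}$ is \emph{quasilocal} if it is a uniform limit of bounded measurable functions of finitely many spins.

\subsection{Interactions and Gibbs measures}

\begin{Definition}
An \emph{absolutely summable interaction} is a family of measurable functions $\varphi_A(x)=\varphi_A(x_A)$, indexed by the finite non-empty sets $A\subset\Z^d$, with $\sum_{A\ni i}\|\varphi_A\|_\infty<\infty$ for each $i$. Put $h_V=\sum_{A\cap V\ne\emptyset}\varphi_A$. For a finite measure $m$ on $\R$, we let $\cG(\varphi,m)$ be the set of probability measures under which, for every finite $V$, the law of $x_V$ given $x_{V^c}$ is proportional to $e^{-h_V(x)}m^{\otimes V}(dx_V)$. A measure belonging to no set $\cG(\varphi,m)$ is \emph{non-Gibbsian}.
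\end{Definition}

The set $\cG(\varphi,m)$ is not empty, and it suffices to check the defining property for singletons $V$ \cite[Theorems 4.23 and 1.33]{Geo}. Under a measure in $\cG(\varphi,m)$, the law of $x_i$ given the other spins lies between $C^{-1}m$ and $Cm$ for some constant $C$. As in \cite{Geo,RR}, translation invariance is not part of the definition. Our assumptions on the initial law are the following.

\begin{itemize}
\item[(G1)] $m(dx)=e^{-U(x)}dx$ is finite, and $|U(x)-U(y)|\le L(1+|x-y|)$ for some $L$ and all $x,y$.
\item[(G2)] $\varphi$ is translation invariant, each $\varphi_A$ is uniformly continuous, and $\|\varphi\|_{1/2}<\infty$.
\end{itemize}

We fix a non-decreasing function $v$ on $\{0,1,\dots\}$ with $v(0)=1$, $v(n+n')\le v(n)v(n')$, $v(n)\to\infty$ and
\begin{equation}\label{weight}
\sum_{A\ni0}|A|^{1/2}\,v(\diam A)\,\|\varphi_A\|_\infty<\infty .
\end{equation}
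Under (G2) such a function exists. Indeed, choose $R_k\ge2^k$ so large that $\sum_{A\ni0}|A|^{1/2}\|\varphi_A\|_\infty\min(1,\diam A/R_k)\le2^{-k}$, and put $v(n)=1+\sum_{k\ge1}\min(1,n/R_k)$. Then $v-1$ is subadditive, so $v$ is submultiplicative.

\subsection{Dynamics}

For a path $\omega$ let $\omega_j^*(s)=\sup_{r\le s}|\omega_j(r)-\omega_j(0)|$. The drift satisfies:

\begin{itemize}
\item[(D1)] $b_i(s,\omega)=b_0(s,\omega_{i+\cdot})$, where $b_0$ is progressively measurable and depends only on the paths in a finite set $\cN\ni0$.
\item[(D2)] $|b_0(s,\omega)|\le K\big(1+\max_{j\in\cN}\omega_j^*(s)\big)$ for some $K$ and all $s\le1$.
\end{itemize}

\begin{Example}
Every bounded drift with property (D1) satisfies (D2). It may involve discontinuities, delays or running maxima.
\end{Example}

\begin{Example}
Let $b_0(s,\omega)=\int_0^s\alpha\big(s,r,\omega_\cN(r)-\omega_\cN(0)\big)\,\varrho(dr)$, where $\varrho$ is a finite signed measure and $\alpha$ is measurable with $|\alpha(s,r,z)|\le C(1+|z|)$. Then (D1) and (D2) hold. This covers the unbounded long-memory drifts of \cite{RRR} with a deterministic integrator.
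\end{Example}

A \emph{solution} of \eqref{sde} on $[0,t]$ is a probability measure $Q$ on $C([0,t],\R)^{\Z^d}$ with three properties: $X(0)\sim\nu$; the processes $B_i=X_i-X_i(0)-\int_0^\cdot b_i\,ds$ are independent Brownian motions in the canonical filtration; and $\sup_i\E_QX_i^*(t)<\infty$. The last property is automatic if $b$ is bounded.

Let $P^\nu$ be the law of independent Brownian motions with initial law $\nu$, and put
\[
F_i=F_i^t=\int_0^tb_i(s,X)\,dX_i(s)-\frac12\int_0^tb_i(s,X)^2\,ds .
\]
For finite $V$ let $V^\circ=\{i:i+\cN\subset V\}$. The \emph{finite-volume dynamics} is $Q_V=\prod_{i\in V^\circ}e^{F_i}\cdot P^\nu$. It keeps the drift in $V^\circ$ and switches it off elsewhere.

\begin{Lemma}\label{wellposed}
Assume {\rm(D1)} and {\rm(D2)}. There is $t_1=t_1(K,|\cN|)\in(0,1]$ such that, for $t\le t_1$ and any $\nu$, each $Q_V$ is a probability measure and \eqref{sde} has exactly one solution $Q$ on $[0,t]$. On every finite set of sites, $Q_{\Lambda_n}\to Q$ in total variation.
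\end{Lemma}

The proof is in the Appendix. Existence for non-regular drifts and shift-invariant initial laws was obtained in \cite{DR17} by an entropy method. We denote by $\nu^t$ the law of $X(t)$ under $Q$.

\section{Main result and its proof}\label{result}

\begin{Theorem}\label{main}
Assume {\rm(G1)}, {\rm(G2)}, {\rm(D1)} and {\rm(D2)}. There is $t_0=t_0(m,\varphi,b)>0$ such that for every $t\le t_0$ there is an absolutely summable interaction $\varphi^t$ with
\[
\nu^t\in\cG(\varphi^t,m)\qquad\text{for all }\nu\in\cG(\varphi,m).
\]
If \eqref{weight} holds with $v(n)=(1+n)^s$ for some $s>d$, in particular if $\varphi$ has finite range, then $\varphi^t$ can be chosen translation invariant.
\end{Theorem}

\begin{Theorem}\label{sharp}
\begin{enumerate}
\item[(i)] Let $d\ge1$, $b=0$ and $m(dx)=e^{-|x|}dx$. There is a translation invariant interaction $\varphi$, with every $\varphi_A$ Lipschitz and $\|\varphi\|_\alpha<\infty$ for all $\alpha<1/2$, such that $\nu^t$ is non-Gibbsian for all $\nu\in\cG(\varphi,m)$ and all $t>0$.
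\item[(ii)] For $d\ge2$ and the same $b$ and $m$, the same conclusion holds for a bounded, discontinuous, translation invariant nearest-neighbour interaction.
\item[(iii)] Let $b=0$ and $\varphi=0$, and let $m$ be finite and absolutely continuous. If $\nu^t\in\cG(\varphi^t,m)$ for some $t>0$ and some absolutely summable $\varphi^t$, then a version of the density of $m$ satisfies {\rm(G1)}.
\item[(iv)] Let $m$ be the standard Gaussian law, $\varphi=0$ and $b_i(s,\omega)=\tanh\omega_{i+e_1}(s)$. Then $\nu^t$ is non-Gibbsian for all $t>0$.
\end{enumerate}
\end{Theorem}

Part (iv) shows that one cannot dispense with (G1) by letting the a priori measure change with time.

\begin{Remark}
Some bound like (D2) is needed too. The drift $b_i(s,\omega)=\omega_i(0)$ is Lipschitz and satisfies (A3) of \cite{RRR} for each fixed initial condition. For $\varphi=0$ and $m(dx)=e^{-|x|}dx$, the density of $X_i(t)=(1+t)X_i(0)+B_i(t)$ is comparable to $e^{-|x|/(1+t)}$, so $\nu^t$ lies in no $\cG(\varphi^t,m)$. Thus (A3) has to be understood uniformly in the initial condition, which is how it is used in \cite{RRR}. Lemma \ref{girsanov} derives this uniform bound from (D2). Condition (D2) enters only there and in Lemma \ref{wellposed}.
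\end{Remark}

\begin{Remark}
The single-site conditional laws that we construct are always translation invariant. We do not know whether $\varphi^t$ can be chosen so without the extra decay. In general the first property does not imply the second \cite{BGMMT}.
\end{Remark}

\subsection{The finite-dimensional density at time $t$}

Let $\xi^i$ be the configuration $\xi$ with its $i$-th spin replaced by $0$. Theorem \ref{main} rests on the following lemma.

\begin{Lemma}\label{key}
There are $t_0\in(0,t_1]$ and $C_0<\infty$ with the following property. For every $t\le t_0$ there are positive measurable functions $u$ on $\R$ and $Z_V$ on $\R^{\Z^d}$, for $V$ finite, such that $U+\log u$ is bounded, $Z_{V+i}(\xi)=Z_V(\xi_{i+\cdot})$, and:
\begin{enumerate}
\item[(a)] If $\nu\in\cG(\varphi,m)$, then under $Q_V$, given $X_{V^c}(0)=\xi_{V^c}$, the vector $X_V(t)$ has a Lebesgue density proportional to
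$e^{-h_V(\xi)}Z_V(\xi)\prod_{i\in V}u(\xi_i)$.
\item[(b)] For $i\in V$, the function $e_{V,i}(\xi)=\log\big(Z_V(\xi^i)/Z_V(\xi)\big)$ is bounded by $1$. If $V,V'\supset i+\Lambda_n$ and $\xi=\zeta$ on $i+\Lambda_n$, then
\[
|e_{V,i}(\xi)-e_{V',i}(\zeta)|\le C_0/v(n).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}[Proof of Theorem \ref{main}, given Lemma \ref{key}]
By (b), $e_{V,i}$ converges uniformly, as $V\uparrow\Z^d$, to a quasilocal function $e_i(\xi)=e_0(\xi_{i+\cdot})$. This limit obeys the bounds in (b) and vanishes when $\xi_i=0$.

We turn the $e_i$ into an interaction by Kozlov's telescoping \cite{Koz}. Fix a total order $\preceq$ on $\Z^d$ and integers $n_0<n_1<\cdots$ with $\sum_k1/v(n_k)<\infty$. Put
\[
A_{j,k}=\{i\succeq j:|i-j|\le n_k\},\qquad
\Theta_{j,k}(\xi)=e_j(\xi\mathbf 1_{A_{j,k}})-e_j(\xi\mathbf 1_{A_{j,k-1}}),\qquad k\ge0,
\]
where $A_{j,-1}=\emptyset$. Let $\Theta_A$ be the sum of the $\Theta_{j,k}$ with $A_{j,k}=A$. We have $\|\Theta_{j,0}\|_\infty\le1$ and $\|\Theta_{j,k}\|_\infty\le C_0/v(n_{k-1})$ for $k\ge1$.

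In general we let $\preceq$ come from an enumeration of $\Z^d$. A given site then lies in sets $A_{j,k}$ for only finitely many $j$, so $\Theta$ is absolutely summable. If $v(n)=(1+n)^s$ with $s>d$, we take instead the lexicographic order and $n_k=2^k$. Then $\Theta$ is translation invariant, and it is absolutely summable because $\sum_k2^{kd}2^{-ks}<\infty$.

If $\xi$ has finite support, erasing its non-zero spins in increasing order gives
\[
\sum_{j,k}\Theta_{j,k}(\xi)=\sum_je_j(\xi\mathbf 1_{\{i\succeq j\}})=\lim_V\log\frac{Z_V(0)}{Z_V(\xi)} .
\]
Subtracting the same identity for $\xi^i$, we get
\begin{equation}\label{theta}
\sum_{A\ni i}\big(\Theta_A(\xi)-\Theta_A(\xi^i)\big)=e_i(\xi).
\end{equation}
Both sides are quasilocal, so \eqref{theta} holds for all $\xi$. Let $\varphi^t$ be $\varphi+\Theta$ plus the bounded one-body terms $-(U+\log u)(\xi_i)$, and let $\gamma_i^t$ be its single-site kernel with respect to $m$.

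Put $\Xi=(X_V(t),X_{V^c}(0))$. By (a), under $Q_V$ the law of $\Xi_i$ given the other coordinates of $\Xi$ is proportional to
\[
\exp\big((U+\log u)(\xi_i)-h_{\{i\}}(\xi)-e_{V,i}(\xi)\big)\,m(d\xi_i).
\]
By \eqref{theta}, this kernel converges to $\gamma_i^t$ in total variation, uniformly in $\xi$. Let $f$ be a bounded function of the spin at $i$, and $g$ a bounded function of finitely many other spins. Then, along $V=\Lambda_n$,
\[
\E_{Q_V}[f(\Xi_i)g(\Xi)]=\E_{Q_V}[(\gamma_i^tf)(\Xi)\,g(\Xi)]+o(1).
\]
Since $\gamma_i^tf$ is quasilocal, Lemma \ref{wellposed} yields $\nu^t(fg)=\nu^t(g\,\gamma_i^tf)$. Hence $\nu^t\in\cG(\varphi^t,m)$.
\end{proof}

\subsection{Time reversal of the finite-dimensional density}\label{reversal}

Describe a path on $[0,t]$ by its end point and its backward increments:
\[
X_i(s)=\xi_i+w_i(t-s),\qquad w_i(0)=0 .
\]
If $X_i$ is a Brownian motion started from Lebesgue measure, then $(\xi_i,w_i)$ has law $d\xi_i\otimes W$, where $W$ is Wiener measure. We regard $F_0$ as a Borel function of $(\xi_\cN,w_\cN)$, defined up to null sets of this law, and $F_i$ as its translate. The next lemma is proved in the Appendix.

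\begin{Lemma}\label{girsanov}
Under {\rm(D1)} and {\rm(D2)}, for every $p\ge2$,
\[
\lim_{t\to0}\ \esssup_{\xi\in\R^\cN}\int\big|e^{F_0^t(\xi,w)}-1\big|^p\,W^{\otimes\cN}(dw)=0 .
\]
\end{Lemma}

We need only one value of $p$. For that value we set $F_0=0$ on the exceptional null set of $\xi$, so that the essential supremum becomes a supremum.

Put $u=e^{-U}*p_t$ and
\[
\pi_i^\xi(dw_i)=u(\xi_i)^{-1}e^{-U(\xi_i+w_i(t))}\,W(dw_i).
\]
By (G1), $U+\log u$ is bounded, and the density of the probability measure $\pi_i^\xi$ with respect to $W$ is at most $Ce^{L|w_i(t)|}$. This density is therefore bounded in $L^2(W)$, uniformly in $\xi$ and $t\le1$.

Given a finite set $V$, let $y_i=\xi_i+w_i(t)$ for $i\in V$ and $y_i=\xi_i$ otherwise. Define
\begin{equation}\label{ZV}
Z_V(\xi)=\int\prod_{j\in V^\circ}e^{F_j(\xi,w)}\prod_{A\cap V\ne\emptyset}e^{\varphi_A(\xi)-\varphi_A(y)}\ \bigotimes_{i\in V}\pi_i^\xi(dw_i).
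\end{equation}
Under $Q_V$, given $X_{V^c}(0)=\xi_{V^c}$, the law of $X_V$ is proportional to
\[
e^{-h_V(y)}\prod_{j\in V^\circ}e^{F_j}\prod_{i\in V}e^{-U(y_i)}\,d\xi_i\,W(dw_i).
\]
Integrating over $w$ proves part (a) of Lemma \ref{key}.

\subsection{Comparison estimates}

We now study partition functions such as \eqref{ZV} in an abstract setting. We use the generalised H\"older inequality \cite{Fin}, \cite[Lemma 5.2]{MVZ}: if $\pi$ is a finite product of probability measures and each coordinate enters at most $D$ of the functions $g_a\ge0$, then
\begin{equation}\label{finner}
\pi\Big(\prod_ag_a\Big)\le\prod_a\pi(g_a^D)^{1/D}.
\end{equation}

Fix integers $\ell\ge1$ and $D\ge2$, and put $p=2D$. Choose $\e\in(0,1)$, depending only on $\ell$, $D$ and $v$, so small that
\begin{equation}\label{eps}
D^{3/2}v(\ell)\,2^D\e^{1/p}\le\frac1{20},\qquad
\sum_{n\ge1}q^n(1+nD)^2v(\ell)^{2n}\le1,
\end{equation}
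where $q=eD^22^D(2^D\e)^{1/p}$.

Fix also a finite set of \emph{labels} $a$. Each has a finite non-empty \emph{support} $A_a\subset\Z^d$ and is either \emph{short} or \emph{long}. Short supports have diameter at most $\ell$ and at most $D$ elements, and each site lies in at most $D$ of them. Long labels come with numbers $s_a\ge0$ such that, for every $i$,
\begin{equation}\label{long}
\sum_{a\text{ long}:\,i\in A_a}s_a|A_a|^{1/2}v(\diam A_a)\le\frac1{20}.
\end{equation}
For short labels we put $s_a=2^D\e^{1/p}$. By \eqref{eps}, for every $i$,
\begin{equation}\label{total}
\sum_{a:\,i\in A_a}s_a|A_a|^{1/2}v(\diam A_a)\le\frac1{10}.
\end{equation}

\begin{Definition}
A \emph{system} $\cS$ consists of a finite set $V$ of \emph{free} sites, a product probability measure $\pi=\bigotimes_{i\in V}\pi_i$, a subset of the labels, and for each of these labels a measurable \emph{factor} $f_a>0$ depending on $w_{A_a\cap V}$. We require
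\[
|f_a-1|\le s_a\ \text{ for long }a,\qquad \pi(|f_a-1|^p)\le\e\ \text{ for short }a.
\]
The system is \emph{regular} if each of its short labels satisfies $r_a:=|A_a\cap V|\ge1$ and $\pi(|f_a-1|^p)\le\e^{r_a}$.
\end{Definition}

Put $Z(\cS)=\pi(\prod_af_a)$, which is finite by \eqref{finner}, and $\mu_\cS=Z(\cS)^{-1}\prod_af_a\cdot\pi$. We write $\cS-a$ for $\cS$ without the factor $f_a$, and $\cS\setminus C$ for $\cS$ without all the factors whose support meets $C$. Removing factors preserves regularity.

\begin{Lemma}\label{apriori}
Let $\cS$ be a system.
\begin{enumerate}
\item[(a)] If $C\subset V$ and $g\ge0$ depends on $w_C$, then $\mu_\cS(g)\le2^{|C|}\pi(g^2)^{1/2}$.
\item[(b)] If $\mathcal T$ is obtained from $\cS$ by removing $f_a$ and possibly other factors, then $\mu_{\mathcal T}((f_a-1)^2)\le s_a^2$. In particular $|Z(\cS)/Z(\cS-a)-1|\le s_a$.
\end{enumerate}
\end{Lemma}

\begin{proof}
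We use induction on the number $n$ of factors, the case $n=0$ being clear. Suppose (a) holds for all systems with fewer than $n$ factors. For short $a$ this gives
\[
\mu_{\mathcal T}((f_a-1)^2)\le2^D\pi((f_a-1)^4)^{1/2}\le2^D\e^{2/p}\le s_a^2,
\]
and for long $a$ the bound is trivial. Since $Z(\cS)/Z(\cS-a)=\mu_{\cS-a}(f_a)$, part (b) holds for all systems with at most $n$ factors.

To prove (a), form $\tilde\cS$ from $\cS$ by changing the factors whose support meets $C$. Replace a long one by the constant $1+s_a$, and a short one by $\tilde f_a=(\int f_a^p\,d\pi_C)^{1/p}$. By the triangle inequality in $L^p(\pi_C)$ we have $\pi(|\tilde f_a-1|^p)\le\pi(|f_a-1|^p)$, so $\tilde\cS$ is a system. The Cauchy--Schwarz inequality and \eqref{finner}, both applied in the variables $w_C$, give
\[
Z(\cS)\,\mu_\cS(g)\le\pi(g^2)^{1/2}Z(\tilde\cS).
\]
Now $\tilde\cS\setminus C=\cS\setminus C$. Removing the factors one at a time, we obtain from (b) and \eqref{total}
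\[
\frac{Z(\tilde\cS)}{Z(\cS)}\le\prod_{a:\,A_a\cap C\ne\emptyset}\frac{1+s_a}{1-s_a}\le e^{3|C|/10}\le2^{|C|}.\qedhere
\]
\end{proof}

Fix a finite set $\Lambda$ and put $d_i=\dist(i,\Lambda^c)$. Call a label \emph{inner} if $A_a\subset\Lambda$. Let $\cS'$ be the system formed by the inner factors of $\cS$, and put
\[
R(\cS)=\log\big(Z(\cS)/Z(\cS')\big).
\]

\begin{Lemma}\label{comparison}
For every regular system $\cS$ and every site $i$,
\[
|R(\cS)-R(\cS\setminus\{i\})|\le v(\ell)/v(d_i).
\]
\end{Lemma}

\begin{proof}
Let $\theta_a$ be the supremum of $|R(\cS)-R(\cS-a)|$ over all regular systems containing the label $a$. By Lemma \ref{apriori}(b), $\theta_a\le3s_a$. Put
\[
\delta_i=\sum_{a:\,i\in A_a}\theta_a,\qquad M=\max\Big\{v(\ell),\ \sup_i\delta_iv(d_i)\Big\}<\infty .
\]
Removing factors one at a time gives, for regular $\cS$,
\begin{equation}\label{remove}
|R(\cS)-R(\cS\setminus C)|\le\sum_{j\in C}\delta_j\le\sum_{j\in C}\frac M{v(d_j)} .
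\end{equation}
We shall prove that $\delta_iv(d_i)\le M/2$ for all $i$. This forces $M=v(\ell)$, and the lemma follows from \eqref{remove}.

\medskip\noindent\emph{Step 1: exploration from a site.}
Let $\cS$ be regular and $i\in V$. Given $w$, say that a short label $a$ \emph{fails on} a non-empty proper subset $T$ of $A_a\cap V$ if
\[
\pi\big(|f_a-1|^p\,\big|\,w_T\big)>\e^{r_a-|T|}.
\]
Call $a$ \emph{dangerous} if it fails on some such $T$. By Markov's inequality, this event has $\pi$-probability at most $2^D\e$.

Start with $C=\{i\}$. As long as some short label $a$ of $\cS$ fails on $A_a\cap C$, take the first such label in a fixed order and add $A_a\cap V$ to $C$. Let $k$ be the number of labels used. We call the final pair $(C,w_C)$ the \emph{outcome}. The procedure reads no variable outside the final set $C$, and
\begin{equation}\label{size}
|C|\le1+kD,\qquad |j-i|\le k\ell\quad\text{for }j\in C.
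\end{equation}

Define $\hat\cS$, with free sites $V\setminus C$, by inserting $w_C$ into all factors and deleting the short factors that have no free site left. By the stopping rule, $\hat\cS$ is regular. Given the outcome, $w_{V\setminus C}$ has law $\mu_{\hat\cS}$ under $\mu_\cS$, and law $\mu_{\hat\cS'}$ under $\mu_{\cS'}$.

If $k\ge n$, there are $n$ dangerous labels whose supports form a connected family covering $i$. A short support meets at most $D^2$ short supports, so there are at most $D(eD^2)^{n-1}$ such families. By \eqref{finner}, a given family is entirely dangerous with $\pi$-probability at most $(2^D\e)^{n/D}$. This event depends on at most $nD$ variables, so Lemma \ref{apriori}(a) gives
\begin{equation}\label{tail}
\mu_\cS(k\ge n)\le q^n,\qquad\mu_{\cS'}(k\ge n)\le q^n .
\end{equation}

\medskip\noindent\emph{Step 2: Hellinger distance for one exploration.}
For probability densities $\rho,\rho'$ write
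\[
H^2=\tfrac12\int(\sqrt\rho-\sqrt{\rho'})^2=1-\int\sqrt{\rho\rho'} .
\]
Let $\rho$ and $\rho'$ be the densities of the outcome under $\mu_\cS$ and $\mu_{\cS'}$, relative to its law under $\pi$. Then
\[
\rho=\frac{Z(\hat\cS)}{Z(\cS)}\prod_{a\text{ deleted}}f_a,\qquad
\rho'=\frac{Z(\hat\cS')}{Z(\cS')}\prod_{a\text{ deleted and inner}}f_a .
\]
Suppose that $d_j>\ell$ for all $j\in C$. Then every deleted label is inner, and $\log(\rho/\rho')=R(\hat\cS)-R(\cS)$. Since $R(\hat\cS\setminus C)=R(\cS\setminus C)$, two applications of \eqref{remove} give
\[
\min\big\{1,\tfrac12|\log(\rho/\rho')|\big\}\le\sum_{j\in C}\frac M{v(d_j)} .
\]
This also holds if $d_j\le\ell$ for some $j\in C$, because $M\ge v(\ell)$. By \eqref{size} and submultiplicativity of $v$, the right side is at most $(1+kD)v(\ell)^kM/v(d_i)$. We now use
\[
(\sqrt\rho-\sqrt{\rho'})^2\le(\rho+\rho')\min\big\{1,\tfrac12|\log(\rho/\rho')|\big\}^2
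\]
together with \eqref{tail} and \eqref{eps}. The two laws of the outcome thus satisfy
\begin{equation}\label{onestep}
H^2\le\frac{M^2}{v(d_i)^2}\Big(1+\sum_{n\ge1}q^n(1+nD)^2v(\ell)^{2n}\Big)\le\frac{2M^2}{v(d_i)^2}.
\end{equation}

\medskip\noindent\emph{Step 3: Hellinger distance on a set.}
Let $H_A(\cS)$ be the Hellinger distance between the laws of $w_{A\cap V}$ under $\mu_\cS$ and $\mu_{\cS'}$. We claim that for every regular system
\begin{equation}\label{chain}
H_A(\cS)^2\le\sum_{j\in A\cap V}\frac{2M^2}{v(d_j)^2}.
\end{equation}
This is trivial if $A\cap V=\emptyset$. Otherwise explore from some $i\in A\cap V$. The vector $w_{A\cap V}$ is a function of the outcome and of $w_{(A\cap V)\setminus C}$, and passing to a function does not increase $H$. Therefore
\[
H_A(\cS)^2\le1-\int\sqrt{\rho\rho'}\,\big(1-H_A(\hat\cS)^2\big)\le\frac{2M^2}{v(d_i)^2}+\sup H_A(\hat\cS)^2,
\]
by \eqref{onestep}, with the supremum taken over outcomes. The system $\hat\cS$ is regular and $i$ is not among its free sites. So \eqref{chain} follows by induction on $|A\cap V|$.

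\medskip\noindent\emph{Step 4: contraction.}
Let $\cS$ be regular and contain $a$, and let $i\in A_a$. Suppose first that $a$ is inner, and put $\mu=\mu_{\cS-a}$ and $\mu'=\mu_{(\cS-a)'}$. Then
\[
R(\cS)-R(\cS-a)=\log\mu(f_a)-\log\mu'(f_a).
\]
Let $\rho,\rho'$ now denote the densities of $w_{A_a\cap V}$ under $\mu,\mu'$. The Cauchy--Schwarz inequality and Lemma \ref{apriori}(b) give
\[
|\mu(f_a)-\mu'(f_a)|\le\int|f_a-1|\,(\sqrt\rho+\sqrt{\rho'})\,|\sqrt\rho-\sqrt{\rho'}|\le2s_a\cdot\sqrt2\,H_{A_a}(\cS-a).
\]
By \eqref{chain}, $H_{A_a}(\cS-a)\le\sqrt2\,M|A_a|^{1/2}v(\diam A_a)/v(d_i)$. As $\mu(f_a)$ and $\mu'(f_a)$ are at least $9/10$, we obtain
\begin{equation}\label{contr}
\theta_a\,v(d_i)\le5M\,s_a|A_a|^{1/2}v(\diam A_a).
\end{equation}
If $a$ is not inner, then $d_i\le\diam A_a$, and \eqref{contr} follows from $\theta_a\le3s_a$. Summing \eqref{contr} over the labels with $i\in A_a$ and using \eqref{total}, we get $\delta_iv(d_i)\le M/2$.
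\end{proof}

\begin{proof}[Proof of Lemma \ref{key}(b)]
By \eqref{weight}, we can choose $\ell\ge\max(1,\diam\cN)$ so that the numbers $s_A=e^{2\|\varphi_A\|_\infty}-1$, for $\diam A>\ell$, satisfy \eqref{long}. In \eqref{ZV}, we declare the factors $e^{\varphi_A(\xi)-\varphi_A(y)}$ with $\diam A>\ell$ to be long, with support $A$. The other factors are short, with support $A$ or $j+\cN$. Choose $D$ large enough for these short supports. This fixes $p$ and $\e$.

Each short factor tends to $1$ in $L^{2p}(W^{\otimes V})$ as $t\to0$, uniformly in $\xi$, in $V$ and in the label. For $e^{F_j}$ this is Lemma \ref{girsanov}. For the other short factors it holds because $\varphi_A$ is bounded and uniformly continuous, and there are finitely many short sets $A$ up to translation. The densities of the $\pi_i^\xi$ are bounded in $L^2(W)$, and a short factor involves at most $D$ sites. By the Cauchy--Schwarz inequality there is thus $t_0\in(0,t_1]$ such that $\pi^\xi(|f_a-1|^p)\le\e^D$ for all short factors, all $\xi$ and $V$, and all $t\le t_0$.

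So $Z_V(\xi)$ is the partition function of a regular system $\cS^\xi$, except that it may have infinitely many long factors. Keeping only those with $\diam A\le n'$ and letting $n'\to\infty$, we see by dominated convergence that Lemmas \ref{apriori}(b) and \ref{comparison} still apply.

Neither $Z(\cS^\xi\setminus\{i\})$ nor $R(\cS^\xi\setminus\{i\})$ depends on $\xi_i$. The first fact, with Lemma \ref{apriori}(b) and \eqref{total}, gives $|e_{V,i}|\le1$. The second, with Lemma \ref{comparison} for $\Lambda=i+\Lambda_n\subset V$, gives
\[
\bigg|e_{V,i}(\xi)-\log\frac{Z((\cS^{\xi^i})')}{Z((\cS^\xi)')}\bigg|=\big|R(\cS^{\xi^i})-R(\cS^\xi)\big|\le\frac{2v(\ell)}{v(n)} .
\]
The logarithm on the left depends only on $\xi_\Lambda$, and not on $V$. Hence (b) holds with $C_0=4v(\ell)$. This completes the proof of Theorem \ref{main}.
\end{proof}

\section{Optimality of the assumptions}\label{counter}

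In this section we prove Theorem \ref{sharp}. The time $t>0$ is fixed, and constants may depend on it.

\subsection{A test for non-Gibbsianness}

We use the two-layer point of view of \cite{EFHR}. Let $b=0$ and $\nu\in\cG(\varphi,m)$, and write $y=X(0)$. For a finite set $\Delta\ni0$ and $x\in\R^\Delta$, let $\lambda_{\Delta,x}$ be the law of $y_0$ under the probability measure proportional to $\prod_{j\in\Delta\setminus\{0\}}p_t(x_j-y_j)\,\nu(dy)$. The weight does not involve $y_0$, so
\begin{equation}\label{dom}
C^{-1}m\le\lambda_{\Delta,x}\le Cm,
\end{equation}
with $C$ independent of $\Delta$ and $x$.

\begin{Lemma}\label{test}
Suppose that $\nu^t\in\cG(\varphi',m')$ for some $\varphi'$ and $m'$. Let $\Delta_n\supset\Lambda_n$ be finite, and let $x^{n,+},x^{n,-}\in\R^{\Delta_n}$ agree on $\Lambda_n$. Then $\lambda_n^\pm=\lambda_{\Delta_n,x^{n,\pm}}$ satisfy $\lambda_n^+(g)-\lambda_n^-(g)\to0$ for every bounded measurable $g$.
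\end{Lemma}

\begin{proof}
Let $f$ be bounded. The function $k_\Delta(x)=\lambda_{\Delta,x}(p_t*f)$ is a continuous version of $\nu^t(f(x_0)\,|\,x_{\Delta\setminus\{0\}})$. By assumption, the conditional expectation of $f(x_0)$ given all other spins has a quasilocal version. This version is within $\eta_n\to0$ of a function of $x_{\Lambda_n\setminus\{0\}}$. Hence $|k_{\Delta_n}-k_{\Lambda_n}|\le2\eta_n$ almost surely. The marginals of $\nu^t$ have positive densities, so by continuity this holds everywhere. It follows that $|(\lambda_n^+-\lambda_n^-)(p_t*f)|\le4\eta_n$.

Taking $f(x)=e^{\mathrm i\theta x}$, we see that the Fourier transform of $\lambda_n^+-\lambda_n^-$ tends to $0$ pointwise. By \eqref{dom}, the densities $d(\lambda_n^+-\lambda_n^-)/dm$ are bounded in $L^\infty(m)$. Each of their weak$^*$ limit points is therefore $0$, which proves the lemma.
\end{proof}

\subsection{The exponent $1/2$: proof of (i)}

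\noindent\emph{The interaction.}
Let $\sigma(y)=\sin(\pi y)\mathbf 1_{\{|y|\le1\}}$ and $\chi(z)=\max(-1,\min(1,z))$. For $k\ge1$ put
\[
\sigma_k(y)=\sigma(y-k^3),\qquad n_k=4^k,\qquad J_k=k^22^{-k},\qquad L_k=4^{k^2},
\]
and $A_k=\{0,1,\dots,n_k-1\}L_ke_1$. If $A$ is a translate of $A_k$, define
\[
\varphi_A(y)=-\frac{J_k}{n_k}\ \chi\Big(\sum_{j\in A}\sigma_k(y_j)\Big)\ \chi\Big(n_k^{-1/2}\sum_{j\in A}\sigma_{k+1}(y_j)\Big).
\]
All other terms vanish. Each $\varphi_A$ is Lipschitz, and $\|\varphi\|_\alpha\le\sum_k4^{\alpha k}J_k<\infty$ for $\alpha<1/2$. On the window $I_k=[k^3-k^2,k^3+k^2]$, $k\ge2$, all $\sigma_{k'}$ with $k'\ne k$ vanish. So a spin in $I_k$ is pushed by a majority vote of spins in $I_{k+1}$. We shall see that a bias travels in this way from arbitrarily far away to the origin.

\medskip\noindent\emph{The conditioning.}
Let $k_0$ be large, depending only on $t$. Define \emph{levels}
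\[
T_{k_0}=\{0\},\qquad T_{k+1}=T_k+\{\pm1,\dots,\pm(n_k-1)\}L_ke_1 .
\]
By induction, $|j|<L_k/4$ on $T_k$, and hence $|j|>3L_k/4$ on $T_{k+1}$. So the levels are disjoint and move off to infinity. A translate of $A_k$ that meets $T_k$ has one site in $T_k$ and all its other sites in $T_{k+1}$. Both $|T_k|$ and $n_{k-1}|T_{k-1}|$ are at most $2^{k^2}$.

Given $n$, choose $k_1>k_0$ with $T_{k_1}\cap\Lambda_n=\emptyset$, and let $\Delta=\Lambda_n\cup T_{k_0}\cup\dots\cup T_{k_1}$. Put
\[
x_j^\pm=\begin{cases}k^3+t,&j\in T_k,\ k_0\le k<k_1,\\ k_1^3+t\pm1,&j\in T_{k_1},\\0,&\text{otherwise.}\end{cases}
\]
Let $\mu^\pm$ be the probability measure proportional to $\prod_{j\in\Delta}p_t(x_j^\pm-y_j)\,\nu(dy)$. We shall find $c>0$, independent of $n$, with
\begin{equation}\label{bias}
\pm\mu^\pm\big(\sigma_{k_0}(y_0)\big)\ge cJ_{k_0}/2 .
\end{equation}
This suffices. Indeed, let $g(y)=\sigma_{k_0}(y)\,p_t(k_0^3+t-y)$. Then
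\[
\mu^\pm(\sigma_{k_0}(y_0))=\lambda_{\Delta,x^\pm}(g)\big/\lambda_{\Delta,x^\pm}\big(p_t(k_0^3+t-\cdot)\big),
\]
and the denominators are bounded below by \eqref{dom}. So $\lambda_{\Delta,x^+}(g)-\lambda_{\Delta,x^-}(g)$ does not tend to $0$, and $\nu^t$ is non-Gibbsian by Lemma \ref{test}. We prove \eqref{bias} for $\mu^+$. The proof for $\mu^-$ is the same with signs reversed.

\medskip\noindent\emph{Single-site laws.}
Under $\mu^+$, the law of $y_j$, $j\in T_k$, given all other spins is proportional to $e^{-h_{\{j\}}}\pi_j$, where $\pi_j(dy)\propto e^{-|y|}p_t(x_j^+-y)\,dy$ is a probability measure. On $[0,\infty)$, $\pi_j$ is a multiple of the Gaussian law with mean $x_j^+-t$ and variance $t$, and on all of $\R$ it is at most twice that law. Since $|h_{\{j\}}|\le\|\varphi\|_0$, the event
\[
G=\{y_j\in I_k\text{ for all }j\in T_k,\ k_0\le k\le k_1\}
\]
satisfies $\mu^+(G^c)\le C\sum_{k\ge k_0}2^{k^2}e^{-k^4/4t}$. From now on we work under $\bar\mu=\mu^+(\,\cdot\,|\,G)$.

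For $k_0<k\le k_1$, call level $k$ \emph{aligned} if $\sum_{j\in A\cap T_k}\sigma_k(y_j)\ge n_{k-1}^{1/2}$ for every translate $A$ of $A_{k-1}$ that meets $T_{k-1}$. We regard level $k_1+1$ as always aligned. We claim that there is $c=c(t)>0$ such that, for $k_0$ large, $k_0\le k\le k_1$ and $j\in T_k$,
\begin{equation}\label{push}
\bar\mu\big(\sigma_k(y_j)\,\big|\,y_i,\ i\ne j\big)\ge cJ_k\qquad\text{whenever level $k+1$ is aligned.}
\end{equation}

As $y_j$ varies in $I_k$, only the terms of shapes $A_k$ and $A_{k-1}$ change. The $n_{k-1}$ terms of shape $A_{k-1}$ that contain $j$ change by at most $2J_{k-1}n_{k-1}^{-1/2}\le8\cdot2^{-k}J_k$ in total. If $k<k_1$ and level $k+1$ is aligned, the $n_k$ terms of shape $A_k$ that contain $j$ add up to exactly $-J_k\sigma_k(y_j)$. The restriction of $\pi_j$ to $I_k$ is then symmetric about $k^3$, while $\sigma_k$ is antisymmetric. Hence the conditional mean in \eqref{push} equals
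\[
J_k\,\pi_j(\sigma_k^2\,|\,I_k)+O(J_k^2+2^{-k}J_k),
\]
and $\pi_j(\sigma_k^2\,|\,I_k)\ge\int\sigma^2p_t>0$. If $k=k_1$, the energy varies by $O(J_k)$, and the conditional mean tends to $\int\sigma(y)p_t(y-1)\,dy>0$ as $k\to\infty$. This proves \eqref{push}.

\medskip\noindent\emph{Propagation.}
Let $k_0<k\le k_1$. Condition on all spins outside $T_k$, and suppose that level $k+1$ is aligned. Each sum in the definition of alignment of level $k$ has $n'=n_{k-1}-1\ge4^k/8$ terms, all in $[-1,1]$. By \eqref{push}, each term has conditional mean at least $cJ_k$ given the preceding ones. By the Azuma--Hoeffding inequality, the sum is below $n'cJ_k/2$ with probability at most
\[
\exp(-n'c^2J_k^2/8)\le\exp(-c^2k^4/64).
\]
For large $k$ we have $n'cJ_k/2\ge ck^22^k/16\ge n_{k-1}^{1/2}$. There are at most $2^{k^2}$ sums. Therefore level $k_0+1$ fails to be aligned with $\bar\mu$-probability at most $\sum_{k>k_0}2^{k^2}e^{-c^2k^4/64}$. For $k_0$ large, this bound and the bound on $\mu^+(G^c)$ are both smaller than $cJ_{k_0}/8$, whatever $k_1$ is. Now \eqref{push} for $j=0$ gives \eqref{bias}. \qed

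\subsection{Continuity and the a priori measure: proofs of (ii)--(iv)}

\begin{proof}[Proof of (ii)]
Let $\varphi_{\{i,j\}}(y)=-\beta\sgn(y_i)\sgn(y_j)$ for nearest neighbours $i,j$. Take $\beta$ so large that the Ising model has spontaneous magnetisation $m^*>0$. Let $\Delta=\Lambda_{n+1}$, with $x_j^\pm=0$ on $\Lambda_n$ and $x_j^\pm=\pm R$ on $\Delta\setminus\Lambda_n$.

In the measure defining $\lambda_{\Delta,x^\pm}$, all single-site weights in $\Lambda_n$ are even. Given the spins outside $\Lambda_n$, the signs in $\Lambda_n$ therefore form an Ising model in zero field. As $R\to\infty$, the signs on $\Delta\setminus\Lambda_n$ all equal $\pm1$ with probability tending to one. Hence $\pm\lambda_{\Delta,x^\pm}(\sgn)\ge m^*/2$ for $R=R(n)$ large, and Lemma \ref{test} applies.
\end{proof}

\begin{proof}[Proof of (iii)]
Normalise $m$ and put $u=m*p_t$. Then $\nu^t$ is the product measure with marginal $u\,dx$, and the assumption gives $C^{-1}m\le u\,dx\le Cm$. Convolving with $p_t$ yields $u*p_t\le Cu$.

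The function $\log u(x)+x^2/2t$ is convex, being the logarithm of a Laplace transform. With $a=(\log u)'(x)$, this gives $u(x+z)\ge u(x)e^{az-z^2/2t}$. Therefore
\[
C\ge\int e^{az-z^2/2t}p_t(z)\,dz=2^{-1/2}e^{ta^2/4}.
\]
So $\log u$ is Lipschitz. The logarithm of the density of $m$ differs from $\log u$ by an essentially bounded function, and (G1) follows.
\end{proof}

\begin{proof}[Proof of (iv)]
The drift is bounded and Lipschitz, so Picard iteration gives a unique strong solution for all times. It shows that $Y=X_{e_1}$ is independent of $(X_0(0),B_0)$. We have
\[
X_0(t)=X_0(0)+B_0(t)+\int_0^t\tanh Y(s)\,ds .
\]
Choose $\delta\in(0,1)$ with $(1-\delta)^2/t>1/(1+t)$. Since $|b|\le1$, as $R\to\infty$,
\[
Q(Y(t)>R)\ge e^{-R^2/(2(1+t))-O(R)},
\]
while the reflection principle gives
\[
Q\Big(Y(t)>R,\ \min_{s\le t}Y(s)<\delta R\Big)\le e^{-(1-\delta)^2R^2/(2t)+O(R)} .
\]
Thus, given $Y(t)>R$, the law of $X_0(t)$ tends to the Gaussian law $N(t,1+t)$. In the same way, given $Y(t)<-R$, it tends to $N(-t,1+t)$.

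If $\nu^t$ belonged to some $\cG(\varphi',m')$, all these conditional laws would lie between $C^{-1}m'$ and $Cm'$. We would then have $N(t,1+t)\le C^2N(-t,1+t)$, which is false.
\end{proof}

\section{Appendix}

\subsection{The reversed Girsanov factor: proof of Lemma \ref{girsanov}}

We do not compute the reversed stochastic integral. Instead we add the end point to the filtration. Let $X_\cN$ be a Brownian motion. The process
\[
\beta(s)=X_0(s)-X_0(0)-\int_0^s\frac{X_0(t)-X_0(r)}{t-r}\,dr
\]
is a Brownian motion in the filtration enlarged by $X_\cN(t)$, and stochastic integrals of locally bounded adapted integrands are the same in both filtrations \cite[Chapter VI]{Pro}. Hence
\[
F_0=\int_0^tb_0\,d\beta+\int_0^tb_0(r,X)\frac{X_0(t)-X_0(r)}{t-r}\,dr-\frac12\int_0^tb_0^2\,dr .
\]
In terms of the backward increments $w$, put
\[
S_t=\max_{j\in\cN}\sup_{s\le t}|w_j(s)|,\qquad I_t=\int_0^t|w_0(s)|\,\frac{ds}s .
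\]
By (D2), $|b_0|\le K(1+2S_t)$. So for $\lambda=\pm p$,
\[
e^{\lambda F_0}\le\mathcal E^{1/2}\exp\Big(C\big[t(1+S_t)^2+(1+S_t)I_t\big]\Big),\qquad
\mathcal E=\exp\Big(2\lambda\!\int_0^t\! b_0\,d\beta-2\lambda^2\!\int_0^t\! b_0^2\,dr\Big),
\]
with $C$ depending only on $p$ and $K$.

The variable $\mathcal E$ is the terminal value of a positive local martingale of the enlarged filtration, started at $1$. Its conditional mean given $X_\cN(0)$ and $X_\cN(t)$ is therefore at most $1$. Starting from Lebesgue measure, we deduce that $\int\mathcal E\,dW^{\otimes\cN}\le1$ for almost every $\xi$. For these $\xi$, the Cauchy--Schwarz inequality gives
\[
\Big(\int e^{\lambda F_0}\,dW^{\otimes\cN}\Big)^2\le\int\exp\Big(2C\big[t(1+S_t)^2+(1+S_t)I_t\big]\Big)\,dW^{\otimes\cN}.
\]
The right side does not depend on $\xi$. By scaling, $(S_t,I_t)$ has the law of $\sqrt t\,(S_1,I_1)$. Both $S_1$ and $I_1$ are almost surely finite seminorms of a Gaussian process, so they have Gaussian tails by Fernique's theorem. The right side thus tends to $1$ as $t\to0$. The lemma now follows from the inequality $|e^z-1|^p\le C_p(\cosh(pz)-1)$, valid for $p\ge2$. \qed

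\subsection{Existence and uniqueness: proof of Lemma \ref{wellposed}}

Put $N=|\cN|$ and $\lambda=1+4^{N+1}$. For $J\subset\Z^d$, a \emph{$J$-solution} is a solution of \eqref{sde} with the drifts $b_i\mathbf 1_{\{i\in J\}}$. Let $Q$ be a $J$-solution on $[0,t]$, and set $F_i=0$ for $i\notin J$.

\medskip\noindent\emph{Moments.}
Let $Y_i=1+\max_{j\in i+\cN}X_j^*(t)$, so that $|b_i|\le KY_i$. If $KNt\le1/2$, then
\begin{equation}\label{gronwall}
Y_i\le\sum_{j\in i+\cN}\Big(1+B_j^*(t)+\frac{Y_j}{2N}\Big).
\end{equation}
We iterate this. The remainder tends to $0$ in $L^1$ because $\sup_j\E_QY_j<\infty$. We obtain
\[
Y_i\le2N\sum_j\kappa(j-i)\big(1+B_j^*(t)\big),
\]
where $\kappa$ is a probability distribution on $\Z^d$ depending only on $\cN$. For finite $S$, the numbers $\sum_{i\in S}\kappa(j-i)$ are at most $1$ and add up to $|S|$. By Jensen's inequality and the independence of the $B_j$,
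\begin{equation}\label{novikov}
\E_Q\exp\Big(3\lambda^2\sum_{i\in S}\int_0^tb_i^2\,ds\Big)\le\Big(\E\exp\big(12\lambda^2N^2K^2t\,(1+B_0^*(t))^2\big)\Big)^{|S|}\le2^{|S|}
\end{equation}
for $t\le t_1(K,N)$. For $i\in J$ we have $F_i=\int b_i\,dB_i+\frac12\int b_i^2\,ds$. Splitting off an exponential supermartingale by the Cauchy--Schwarz inequality, we get
\begin{equation}\label{expF}
\E_Q\exp\Big(\sum_{i\in S}\lambda_iF_i\Big)\le2^{|S|}\qquad\text{whenever all }|\lambda_i|\le\lambda .
\end{equation}

The bound \eqref{novikov} also gives Novikov's condition, which we use twice. First, $X_S$ is a Brownian motion under $\prod_{i\in S}e^{-F_i}\cdot Q$. Second, taking $J=\emptyset$, we see that $Q_V$ is a probability measure. It is a $V^\circ$-solution by Girsanov's theorem; the moment condition follows by taking the maximum over $i\in V$ in the inequality $X_i^*(t)\le B_i^*(t)+KtY_i\mathbf 1_{\{i\in V^\circ\}}$.

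\medskip\noindent\emph{Expansion.}
Let $g$, with $|g|\le1$, depend on the paths in a finite set $A_0$, and put $A_{-1}=\emptyset$. In round $r=1,\dots,n$ we insert into $\E_Qg$ the identity
\[
1=\prod_{i\in A_{r-1}\setminus A_{r-2}}\big(e^{-F_i}+(1-e^{-F_i})\big)
\]
and expand it. In each resulting term, let $G_r$ be the set of sites at which $1-e^{-F_i}$ was chosen, and put $A_r=A_{r-1}\cup(G_r+\cN)$. With $G=G_1\cup\dots\cup G_n$, this gives
\[
\E_Qg=\sum_{G_1,\dots,G_n}\E_Q\Big[g\prod_{i\in G}(1-e^{-F_i})\prod_{i\in A_{n-1}\setminus G}e^{-F_i}\Big].
\]

If $G_n=\emptyset$, then $G+\cN\subset A_{n-1}$. Changing measure by $\prod_{i\in A_{n-1}}e^{-F_i}$ shows that the term equals $\E_{P^\nu}[g\prod_{i\in G}(e^{F_i}-1)]$. These terms are the same for all $J$-solutions with $J\supset A_0+\Lambda_{n\diam\cN}$.

If $G_n\ne\emptyset$, then no $G_r$ is empty, so $k=|G|\ge n$. Since $|A_{n-1}|\le|A_0|+Nk$, there are at most $2^{|A_0|+Nk}$ terms with $|G|=k$. By \eqref{expF} and the inequality $|1-e^{-z}|\le(e^{\lambda z}+e^{-\lambda z})/(\lambda-1)$, each of them is at most $(2\cdot4^{-N-1})^k2^{|A_0|+Nk}$ in absolute value. Altogether the terms with $G_n\ne\emptyset$ contribute at most $4^{|A_0|}2^{1-n}$.

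Consequently, if $Q$ is a $J$-solution, $Q'$ is a $J'$-solution, and both $J$ and $J'$ contain $A_0+\Lambda_{n\diam\cN}$, then
\[
|\E_Qg-\E_{Q'}g|\le4^{|A_0|}2^{2-n}.
\]
This proves uniqueness. It also shows that the measures $Q_{\Lambda_n}$ converge in total variation on each finite set of sites. Each $B_i$ is a measurable function of finitely many paths, so the Brownian property of the $B_i$ passes to the limit. So does the moment condition, by the uniform bound on $Y_i$ derived from \eqref{gronwall}. The limit is therefore a solution. \qed

\end{document}
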